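\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\sublat}{\mathcal{C}}
\newcommand{\spn}[1]{\langle #1 \rangle}
\newcommand{\hull}[1]{\overline{#1}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\begin{abstract}
We study bootstrap percolation on the $d$-dimensional Hamming torus. For every threshold, we prove that the event that an $i$-dimensional subtorus becomes open has a critical exponent. For threshold 3 we find sharp asymptotics of these exponents as $d\to\infty$, for all $i$ of order at least $\sqrt d$. In particular, the exponent for opening the whole torus is $(1+o(1))(7200d/187)^{1/4}$. The constant comes from a droplet that grows by three different mechanisms in succession. To show that no other way of growing is cheaper, we combine a decomposition of the initial set with a rigidity argument for quadratic forms.
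\end{abstract}

\title{Bootstrap Percolation on the Hamming Torus with Threshold 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Bootstrap percolation is a model of nucleation and growth due to Chalupa, Leath and Reich \cite{clr}. It is specified by a graph and a positive integer $\theta$, the {\it threshold}. Starting from a set $\omega_0$ of open nodes, we put
$$\omega_{t+1}=\omega_t\cup\{v: v\text{ has at least $\theta$ neighbors in }\omega_t\},\qquad \omega_\infty=\bigcup_t\omega_t.$$
Nodes belong to $\omega_0$ independently with probability $p$. The critical probability $p_c$ of an increasing event is the value of $p$ at which it has probability $1/2$. For a family of graphs indexed by $n$, the event has {\it critical exponent} $\gamma$ if its probability at $p=n^{-\alpha}$ tends to $1$ when $\alpha<\gamma$ and to $0$ when $\alpha>\gamma$.

On grids of fixed dimension the theory is well developed. Aizenman and Lebowitz \cite{al} found the order of $p_c$ for $\theta=2$, and Holroyd \cite{holroyd} found the sharp constant in the plane. Threshold 3 required new ideas \cite{cc,bbm3}, which led to a solution for all thresholds \cite{bbdm}. In high dimensions, threshold 2 is understood on the hypercube \cite{bb,bbm} and on products of complete graphs \cite{kms}. For fixed $\theta\ge3$, Balogh, Bollob\'as and Morris \cite{bbm} conjectured that $\log(1/p_c)$ has order $d^{1/2^{\theta-1}}$ on the $d$-dimensional hypercube.

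We work on the Hamming torus $[n]^d$, where two nodes are adjacent when they differ in exactly one coordinate. A {\it subtorus} of dimension $i$ is obtained by letting $i$ coordinates be free and fixing the others. Let $\sublat_i$ be the event that $\omega_\infty$ contains a subtorus of dimension $i$. Gravner, Hoffman, Pfeiffer and Sivakoff \cite{ghps} conjectured that $p_c(\sublat_i)$ is always asymptotic to a constant times a power of $n$. They proved this for $d=2$ and for spanning when $d=\theta=3$, and they bounded the exponents for large $\theta$. They also asked whether different $i$ have different exponents when $\theta>2$. Slivken \cite{slivken} solved the case $\theta=2$. There $\sublat_{2j}$ has exponent $d/(j+1)+j$ as long as $j(j+1)<d$, and $\sublat_d$ has exponent $(2+o(1))\sqrt d$.

The analysis of threshold 2 rests on the fact that two nearby open subtori generate a single larger one. This fails for threshold 3, where a connected stable set need not be a subtorus and one initially open node can assist growth in several directions.

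We first show that the critical exponent exists for all $\theta$, $i$ and $d$. We then determine it asymptotically for $\theta=3$ and large $d$. For $\sublat_d$ the answer is
$$(1+o(1))\Big(\frac{7200}{187}\,d\Big)^{1/4}.$$

Here is where the constant comes from. Let $p=n^{-\alpha}$, and say that an event of probability $n^{-c}$ has cost $c$. A layer adjacent to an open $k$-dimensional subtorus evolves with threshold 2. Filling it from a given location costs about $\alpha^2/4$, and there are $n^k$ locations to try. Layers in different directions can share open nodes if they start from the same location. Two layers then cost $11\alpha^2/30$ and three cost $\alpha^2/2$, but the factor $n^k$ is gained only once. So it is best to add three directions at a time until $k=\alpha^2/10$, two at a time until $k=2\alpha^2/15$, and one at a time until $k=\alpha^2/4$, after which growth is free. The total cost is $187\alpha^4/7200$, and it must be offset by the roughly $n^d$ positions of the droplet. Most of the paper is the proof that nothing does better.

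We expect the same constant to govern $\log_2(1/p_c)$ on the hypercube. We do not prove this, since our argument lets $n\to\infty$ before $d\to\infty$.

\section{Statements}

It is convenient to use the infinite Hamming torus $\N^d$, where $\N=\{0,1,\dots\}$. The {\bf span} $\spn S$ of $S\subset\N^d$ is the final open set when $\omega_0=S$.

\begin{definition}
The {\bf labels} of a node $v$ are the $d$ pairs $(j,v_j)$. Let $\ell(S)$ be the number of distinct labels of nodes in $S$. A finite set $W$ is {\bf $\alpha$-sparse} if $\ell(S)\ge\alpha|S|$ for every $S\subset W$. Let $\gamma(\theta,i,d)$ be the supremum of those $\alpha$ for which the span of some $\alpha$-sparse subset of $\N^d$ contains an $i$-dimensional subtorus.
\end{definition}

The first theorem proves the conjecture of \cite{ghps} at the level of exponents.

\begin{theorem}\label{thm.exist}
For all $\theta,d\ge1$ and $0\le i\le d$, the event $\sublat_i$ has critical exponent $\gamma(\theta,i,d)$.
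\end{theorem}

Our main result evaluates this exponent for threshold 3. Put
$$c_*=(7200/187)^{1/4}\approx2.491,\qquad x_*=c_*^2/4\approx1.551.$$

\begin{theorem}\label{thm.main}
As $d\to\infty$,
$$\gamma(3,d,d)=(c_*+o(1))\,d^{1/4}.$$
\end{theorem}

We also describe the appearance of smaller subtori. Define
$$g(1)=\frac14,\qquad g(2)=\frac{11}{30},\qquad g(t)=\frac t6\quad(t\ge3),$$
and for $0\le u\le1/4$ let
$$\varphi(u)=\min_{t\ge1}\frac{g(t)-u}{t}=\min\Big\{\frac14-u,\ \frac{11}{60}-\frac u2,\ \frac16-\frac u3\Big\}.$$
Set $\varphi(u)=0$ for $u>1/4$, and $\Phi(x)=\int_0^x\varphi(u)\,du$. The function $\varphi$ is nonincreasing, with corners at $1/10$, $2/15$ and $1/4$. Hence for $1/4\le x\le\infty$,
\begin{equation}\label{eq.integral}
\Phi(x)=\frac3{200}+\frac1{240}+\frac{49}{7200}=\frac{187}{7200}.
\end{equation}

\begin{theorem}\label{thm.fine}
For $0<x\le\infty$ let $c(x)$ be the positive solution of $c^4\,\Phi(x/c^2)=1$.
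\begin{enumerate}
\item[(a)] If $d\to\infty$ and $i/\sqrt d\to x$, with $i\le d$, then $\gamma(3,i,d)/d^{1/4}\to c(x)$.
\item[(b)] For each $\epsilon>0$ and all large $d$, we have $\gamma(3,i,d)=\gamma(3,d,d)$ whenever $(x_*+\epsilon)\sqrt d\le i\le d$.
\end{enumerate}
\end{theorem}

The function $c(x)$ is strictly decreasing on $(0,x_*]$ and equals $c_*$ afterwards. So the number of distinct exponents tends to infinity with $d$, and the exponents stabilize at $i=(x_*+o(1))\sqrt d$.

Several ingredients come from earlier work. A variational principle based on counting labels appears in \cite{gss} for $d=2$. The analogue of Theorem \ref{thm.exist} for graph bootstrap percolation is due to Kolesnik et al.\ \cite{kmnppz}. Our proof, like theirs, separates a dense part of a witness from an extension that is safe in the sense of Shelah and Spencer \cite{ss}. Lemma \ref{lem.poly} is a geometric form of the polynomial method of Hambardzumyan, Hatami and Qian \cite{hhq}, which was applied to the Hamming torus in \cite{bmt}. Lemma \ref{lem.rigid} is modeled on the rank formula and gluing lemma of rigidity theory. Kalai \cite{kalai} introduced rigidity into weak saturation, and Lubetzky and Peled \cite{lp} used it to bound a critical probability.

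Section 2 collects facts about spans and sets up the linear algebra. Section 3 reduces the problem to sparse sets, gives the construction, and begins the lower bound on $p_c$. Section 4 completes the lower bound, and Section 5 deduces the theorems. One lemma is proved in the Appendix.

\section{Deterministic Results}

Write $\dis$ for Hamming distance and $\hull S$ for the {\bf hull} of $S$, the smallest subtorus containing it. A set is {\bf $\theta$-closed} if every node outside it has fewer than $\theta$ neighbors in it.

\begin{lemma}\label{lem.basic}
Let $Q$ and $Q'$ be subtori of $\N^d$.
\begin{enumerate}
\item[(a)] $Q$ is 2-closed. Exactly $\dis(Q,Q')$ coordinates are free in $\hull{Q\cup Q'}$ but in neither $Q$ nor $Q'$. If $\dis(Q,Q')\le2$, then $Q\cup Q'$ spans $\hull{Q\cup Q'}$ with threshold 2.
\item[(b)] A product subset of $Q$ with $\theta$ values in each free coordinate opens all of $Q$.
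\item[(c)] If finitely many subtori cover $Q$, then one of them contains $Q$.
\item[(d)] Let $S\subset[n]^d$ and $v\in\spn S$. If $v'\in[n]^d$ agrees with $v$ wherever $v_j\in[n]$, then the process on $[n]^d$ started from $S$ opens $v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last claim of (a) is \cite[Lemma 2.2]{slivken}, and the others are immediate. For (b), fill lines one direction at a time. For (c), consider a node of $Q$ whose labels in the free coordinates are not fixed labels of any of the covering subtori.

For (d), use induction on the time at which $v$ opens. Let $w$ be one of $\theta$ earlier neighbors of $v$, differing from it in coordinate $j$. If $w_j\notin[n]$ or $w_j=v'_j$, then the hypothesis for $w$ shows that $v'$ opens. Otherwise it shows that the neighbor of $v'$ with $j$th entry $w_j$ opens. These $\theta$ neighbors are distinct.
\end{proof}

For the rest of this section $\theta=3$.

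\begin{definition}
A {\bf frame} is a finite set $L$ of labels with at least one label in each coordinate. Let $\ex(L)=|L|-d$, and let $f_L(v)$ be the number of labels of $v$ outside $L$. The {\bf box} of $L$ is $\{v:f_L(v)=0\}$. An {\bf $L$-cell} is a subtorus whose fixed labels belong to $L$. The $L$-cell of $v$ is the smallest one containing $v$.
\end{definition}

Thus $f_L(v)$ is both the distance from $v$ to the box and the dimension of the cell of $v$. There are finitely many $L$-cells. If $\dis(L,L')$ denotes the distance between two boxes, then
\begin{equation}\label{eq.ex}
\ex(L\cup L')\le\ex(L)+\ex(L')+\dis(L,L').
\end{equation}

\begin{lemma}\label{lem.cell}
Let $Y$ be a union of $L$-cells, and let $v\notin Y$ have two neighbors $w,w'\in Y$.
\begin{enumerate}
\item[(a)] The $L$-cell of $v$ is contained in $\spn{Y\cup\{v\}}$.
\item[(b)] The $L$-cells of $w$ and $w'$ contain subtori $R_w\ni w$ and $R_{w'}\ni w'$ that have the same free coordinates and dimension at least $f_L(v)-2$. In particular, both lie in $Y$.
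\end{enumerate}
\end{lemma}

\begin{proof}
Permuting the labels outside $L$ in each coordinate preserves $Y$. So every node in the orbit of $v$ lies outside $Y$ and has two neighbors in $Y$. The orbit is connected, so it opens once $v$ does. It then opens the cell by Lemma \ref{lem.basic}(b). For (b), take as free the coordinates where $v$, $w$ and $w'$ share a label outside $L$.
\end{proof}

Assign algebraically independent real numbers $\xi(j,a)$ to the labels. For a node $v$, write $\xi_j=\xi(j,v_j)$ and define
$$\psi_v(z)=\big(\xi_1(z-\xi_1),\dots,\xi_d(z-\xi_d),\,z,\,1\big)\in\R^{d+2},\qquad z\in\R.$$
These vectors generate a plane $[v]$. Let $[S]=\sum_{v\in S}[v]$, and let $e_1,\dots,e_d$ be the first $d$ coordinate vectors. If $v$ and $w$ differ only in coordinate $j$, where their labels have values $\xi$ and $\xi'$, then
\begin{equation}\label{eq.edge}
\psi_v(z)-\psi_w(z)=(\xi-\xi')(z-\xi-\xi')\,e_j.
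\end{equation}
So $\psi_v$ and $\psi_w$ agree at $z=\xi+\xi'$, and different neighbors of $v$ give different values of $z$.

A quadratic form on $\R^{d+2}$ {\bf vanishes at} $v$ if it is zero on $[v]$. For a subspace $\Lambda$ let $X(\Lambda)=\{v:[v]\subset\Lambda\}$. Call $\Lambda$ an {\bf $L$-subspace} if it is generated by some of the vectors $e_j$ and some planes $[v]$ with $v$ in the box of $L$.

\begin{lemma}\label{lem.poly}
Let $q$ be a quadratic form and $\Lambda$ a subspace.
\begin{enumerate}
\item[(a)] The nodes at which $q$ vanishes form a 3-closed set. Vanishing at a node imposes at most three linear conditions on $q$, and at most two if $q$ vanishes at a given neighbor.
\item[(b)] If $R$ is a subtorus and $v\in R$, then $[R]$ is generated by $[v]$ and the $e_j$ with $j$ free in $R$. If $q$ vanishes at every node of $R$, then it vanishes on $[R]$.
\item[(c)] $X(\Lambda)$ is 2-closed. If $v\in X(\Lambda)$, then a neighbor of $v$ in direction $j$ lies in $X(\Lambda)$ if and only if $e_j\in\Lambda$.
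\item[(d)] If $\Lambda$ is an $L$-subspace, then $X(\Lambda)$ is a union of $L$-cells of dimension at most $\dim\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\psi_v(z)$ and $q(\psi_v(z))$ have degrees at most 1 and 2 in $z$. With \eqref{eq.edge}, this gives (a), (c) and the first claim of (b).

For fixed $z$, the vectors $\psi_w(z)$ with $w\in R$ form a product of infinite sets in the affine space $\psi_v(z)+\sum_{j\text{ free}}\R e_j$. So $q$ vanishes on this space. The scalar multiples of these spaces are dense in $[R]$, which proves (b).

In (d), $\Lambda$ is defined by linear forms whose coefficients lie in the field generated by the values of the labels in $L$. If such a form $(a_1,\dots,a_{d+2})$ vanishes on $[v]$, then $\sum_{j\le d}a_j\xi(j,v_j)+a_{d+1}=0$. Algebraic independence gives $a_j=0$ whenever $(j,v_j)\notin L$. So for $v\in X(\Lambda)$ we have $e_j\in\Lambda$ for all these $j$, and (c) applies.
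\end{proof}

Call a subspace {\bf rational} if it is defined over the countable field generated by all the $\xi(j,a)$. This includes all $L$-subspaces and their sums and intersections. There are countably many rational subspaces. So for each $1\le s\le d$ we can fix a subspace $H_s$ of codimension $s$ with $H_s+\Lambda=\R^{d+2}$ for every rational $\Lambda$ of dimension at least $s$. Let $U_s$ be the space of quadratic forms vanishing on $H_s$, and let $J_s(\Lambda)$ consist of those that also vanish on $\Lambda$.

\begin{lemma}\label{lem.rigid}
Let $\Lambda$ and $\Lambda'$ be rational subspaces.
\begin{enumerate}
\item[(a)] If $\dim\Lambda\ge s$, then $J_s(\Lambda)$ has codimension $s\dim\Lambda-\binom s2$ in $U_s$.
\item[(b)] If $\Lambda$ is a hyperplane in $\Lambda'$, then $J_s(\Lambda')$ has codimension at most $s$ in $J_s(\Lambda)$, with equality if $\dim\Lambda\ge s$.
\item[(c)] If $\dim(\Lambda\cap\Lambda')\ge s$, then $J_s(\Lambda)\cap J_s(\Lambda')=J_s(\Lambda+\Lambda')$.
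\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\dim\Lambda$. The restrictions of $U_s$ to $\Lambda$ are all the forms on $\Lambda$ that vanish on $\Lambda\cap H_s$. For $m\ge s$ they have dimension $\binom{m+1}2-\binom{m-s+1}2$. This proves (a), and also (b) when $m\ge s$. If $m<s$, a new dimension imposes at most $m+1\le s$ conditions.

For (c), let $b$ be the symmetric bilinear form of some $q\in J_s(\Lambda)\cap J_s(\Lambda')$. Any $x\in\Lambda$ is a sum $h+y$ with $y\in\Lambda\cap\Lambda'$ and $h\in H_s\cap\Lambda$. Write $x'\in\Lambda'$ as $h'+y'$ in the same way. In each of the four terms of $b(h+y,h'+y')$, both arguments lie in one of $H_s$, $\Lambda$ and $\Lambda'$. So $b(x,x')=0$.
\end{proof}

\section{Critical Probability}

\subsection{Existence of the Exponent}
In this subsection $\theta$, $i$ and $d$ are fixed, $\gamma=\gamma(\theta,i,d)$, and $p=n^{-\alpha}$.

\begin{proposition}\label{prop.exist}
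If $\alpha<\gamma$ then $\prob_p(\sublat_i)\to1$. If $\alpha>\gamma$ then $\prob_p(\sublat_i)\to0$.
\end{proposition}

\begin{proof}
Suppose $\alpha<\beta<\gamma$, and let $W$ be a $\beta$-sparse set whose span contains an $i$-dimensional subtorus. Count the injective relabelings that map $W$ into $\omega_0$. The variance of this count, divided by its squared mean, is
$$O\Big(\sum_{\emptyset\ne S\subset W}n^{\alpha|S|-\ell(S)}\Big)=o(1).$$
So $\omega_0$ contains a copy of $W$ with high probability, and then $\sublat_i$ occurs by Lemma \ref{lem.basic}(d).

Now suppose $\alpha>\beta>\gamma$, and let $K=\lceil d/(\alpha-\beta)\rceil$. By a first moment bound, with high probability every subset of $\omega_0$ of size at most $\theta^dK$ is $\alpha$-sparse. We show that this rules out $\sublat_i$.

Say that a finite set $W\subset\N^d$ is {\it safe} over $S$ if every $W'\subset W$ has at least $\beta|W'|$ labels that do not occur in $S$. Call $v\in[n]^d$ {\it good} if $v\in\spn{S\cup W}$ for some $S\subset\omega_0$ with $|S|\le K$ and some $W$ that is safe over $S\cup\{v\}$.

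Given at most $\theta^d$ good nodes, choose such a pair $(S,W)$ for each. Rename the labels of each $W$ that do not occur in its $S\cup\{v\}$, so that their entries lie outside $[n]$ and no two pairs share one. Taking unions gives an $\alpha$-sparse set $S^*\subset\omega_0$ and a set $W^*$ that is safe over $[n]^d$, with all the given nodes in $\spn{S^*\cup W^*}$.

Apply this to $\theta$ good neighbors of a node $v\in[n]^d$. Choose $S\subset S^*$ to minimize $\ell(S\cup\{v\})-\beta|S|$. Comparison with the empty set gives $(\alpha-\beta)|S|\le d$, so $|S|\le K$. By minimality $S^*\setminus S$ is safe over $S\cup\{v\}$, and hence so is $(S^*\setminus S)\cup W^*$. Thus $v$ is good. Since the nodes of $\omega_0$ are good, so are all nodes of $\omega_\infty$.

If $\sublat_i$ occurred, we could apply the construction to $\theta^i$ nodes of $\omega_\infty$ forming a product set as in Lemma \ref{lem.basic}(b). Then $S^*\cup W^*$ would be a $\beta$-sparse set that opens an $i$-dimensional subtorus. This contradicts $\beta>\gamma$.
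\end{proof}

From now on $\theta=3$, the number $\alpha$ is larger than an absolute constant, and all implied constants are absolute. We refer to initially open nodes as {\it points}.

\subsection{Upper Bound for $p_c(\sublat_i)$}
Let $F_k=\N^k\times\{0\}^{d-k}$, and let $\ell_k(S)$ count the labels of $S$ in the first $k$ coordinates.

\begin{lemma}\label{lem.stage}
There is a constant $C_0$ with the following property. For $t\in\{1,2,3\}$ and $0\le k\le d-t$, there is a finite set $T\subset F_{k+t}$ with $\spn{F_k\cup T}=F_{k+t}$ and
$$\alpha|S|-\ell_k(S)\le\max\{0,\ g(t)\alpha^2-k+C_0\alpha\}\qquad\text{for all }S\subset T.$$
\end{lemma}

\begin{proof}
For $k<10$ use Lemma \ref{lem.basic}(b), so assume $k\ge10$. View $F_{k+t}$ as a union of layers $\N^k\times\{z\}$ with $z\in\N^t$. For distinct $a,b\le t$, let $V_a$ and $V_{ab}$ be the layers where $z$ is the indicator vector of $\{a\}$ and of $\{a,b\}$. Since $F_k$ is open, two open neighbors suffice within $V_a$.

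Fix $y\in\N^k$. In any layer, let $R_s$ be the subtorus through $y$ with free coordinates $1,\dots,s$. We use three moves. In each of them, the first $s$ entries of the new points can be chosen freely.

{\it Move A.} If $R_s$ is open in $V_a$, then one point in $V_a$ extends it by any one or two free coordinates. This is Lemma \ref{lem.basic}(a).

{\it Move B.} Suppose $R_{s+1}$ is open in $V_a$, and $R_s$ is open in $V_b$ and $V_{ab}$. Place a point in $V_{ab}$ at a position $x\in R_{s+2}$ that differs from $y$ in coordinates $s+1$ and $s+2$. Position $x$ in $V_a$ now has open neighbors in $F_k$, in $R_{s+1}$ and in $V_{ab}$. It opens, and so $R_{s+2}$ opens in $V_a$. Then $R_{s+2}$ has threshold 2 in $V_{ab}$, where $R_s$ and $x$ fill it. Finally it has threshold 1 in $V_b$. So $R_{s+2}$ opens in all three layers.

{\it Move C.} Suppose $R_s$ is open in $V_a$, $V_b$ and $V_{ab}$. Take $u\in R_{s+1}\setminus R_s$. Place two points in $V_{ab}$, at neighbors of $u$ in directions $s+2$ and $s+3$. Position $u$ opens in $V_{ab}$ and then in $V_a$, so $R_{s+1}$ opens in $V_a$. Move B now applies to each of the two points, with $s+3$ in place of $s+2$ for the second. The two resulting subtori fill $R_{s+3}$ in $V_a$ and $V_b$, and then in $V_{ab}$.

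Begin by opening $R_1$ in all the layers $V_a$ and $V_{ab}$, using $O(1)$ points. Then proceed as follows until $s\ge k-4$.
\begin{itemize}
\item If $t=1$, repeat Move A. One point increases $s$ by 2.
\item If $t=2$, repeat Move C while $s<\alpha/5$. After that, repeat the following cycle. Use Move A in $V_1$ to free coordinates $s+1$ and $s+3$. Then use Move B at $s$, after which $R_{s+3}$ opens in $V_1$. Then use Move B at $s+2$. The three points of a cycle increase $s$ by 4.
\item If $t=3$, use Move B at $s=0,1,2,\dots$, with $a=1$ and with $b$ alternating between 2 and 3. One point increases $s$ by 1.
\end{itemize}
A bounded number of further Moves A fill each $V_a$. Lastly, place one point in every layer with $z\in\{0,1,2\}^t$. If the entries of $z$ sum to at least 2, then its layer is adjacent to two layers with smaller sums. So all these layers fill in turn, and they span $F_{k+t}$.

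Give the points of a move made at $s$ the {\it level} $s$. The first points have level 0 and the last ones have level $k$. Give each point of level $s$ labels in coordinates $1,\dots,s$ that are used nowhere else, except that the two points of a Move C share them. The point agrees with $y$ in coordinates $s+4,\dots,k$. Let the {\it price} of a single point of level $s$ be $\alpha-s$, and that of a pair from Move C be $2\alpha-s$. The positive prices sum to at most $g(t)\alpha^2+O(\alpha)$, because
$$\int_0^1\frac{1-u}2\,du=\frac14,\qquad\int_0^{1/5}\frac{2-u}3\,du+\int_{1/5}^1\frac{3(1-u)}4\,du=\frac{11}{30},\qquad\int_0^1(1-u)\,du=\frac12.$$
If every point of $S$ has level at least $\alpha$, then $\ell_k(S)\ge\alpha|S|$. Otherwise $S$ also has at least $k-\alpha-3$ labels of $y$, and the bound follows.
\end{proof}

\begin{proposition}\label{prop.upper}
There is a constant $C$ such that the following hold for $i\le d$.
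\begin{enumerate}
\item[(a)] If $d\ge\alpha^4\Phi(i/\alpha^2)+C\alpha^3$, then $\gamma(3,i,d)\ge\alpha$.
\item[(b)] If $i\ge\alpha^2/4+C\alpha$ and $\gamma(3,i,d)>\alpha$, then $\gamma(3,d,d)\ge\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start from the single point $F_0$ and apply Lemma \ref{lem.stage} in stages until $F_i$ is reached. At dimension $k$ use a value of $t$ that attains the minimum in $\varphi(k/\alpha^2)$, but take $t=1$ if $k>\alpha^2/4$ or $k>i-3$. In each stage, relabel the first $k$ coordinates with nonzero entries not used before.

The bound in the lemma is zero once $k\ge k^*=\alpha^2/4+C_0\alpha$. The bounds for all stages sum to at most $\alpha^4\Phi(i/\alpha^2)+O(\alpha^3)$. Let $S$ be a set of points of the construction. If all come from stages with $k\ge k^*$, then $\ell(S)\ge\alpha|S|$. Otherwise $S$ also has the labels $(j,0)$ for $j>k^*+3$, so
$$\alpha|S|-\ell(S)\le\alpha^4\Phi(i/\alpha^2)+O(\alpha^3)-d\le0.$$
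This proves (a). For (b), take an $\alpha$-sparse set whose span contains $F_i$, which exists by symmetry. Adding stages with $t=1$ and new labels keeps it $\alpha$-sparse.
\end{proof}

\subsection{Lower Bound for $p_c(\sublat_i)$}

\begin{proposition}\label{prop.lower}
If $W\subset\N^d$ is $\alpha$-sparse and $\spn W$ contains an $i$-dimensional subtorus, then
$$d\ge\alpha^4\Phi(i/\alpha^2)-O(\alpha^{3.96}).$$
\end{proposition}

The proof takes this subsection and Section 4. Fix $W$ and put
$$k=\min\{i,\lfloor\alpha^2/4\rfloor\},\quad\eta=\lceil\alpha^{0.5}\rceil,\quad\lambda=\lceil\alpha^{1.2}\rceil,\quad\mu=\alpha^{0.92},\quad\alpha'=\alpha-\alpha^{0.96}.$$
We may assume $k>\lambda$ and $d\le\alpha^4$, since otherwise the bound is trivial.

We first organize $W$ into large groups, called cores, and small groups, called nuclei. A core has so many points that the labels locating its parts are negligible. The location of a nucleus is not negligible, and it will be counted exactly once.

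Choose a maximal family of disjoint $\eta$-element subsets of $W$ whose hulls have dimension at most $4\eta$, and call its members {\bf seeds}. The labels of a seed form a frame with $\ex\le4\eta^2$. Split the rest of $W$ into singletons, and merge two sets whenever their hulls are within distance 2. Call the final sets {\bf grains}. Every set $P$ produced satisfies $\dim\hull P\le2|P|-2$. It also satisfies $|P|<\eta$, since the first to fail this would contain another seed. The hulls of different grains are at distance at least 3. A {\bf piece} is a seed or a grain.

A {\bf core} is a union $B$ of pieces together with a frame $L$ such that
\begin{equation}\label{eq.core}
f_L\le\alpha'\text{ on }B,\qquad f_L=0\text{ on the seeds in }B,\qquad\ex(L)+\alpha^2\le\mu|B|.
\end{equation}
Fix a family of disjoint cores that covers as many points as possible and, subject to this, has as few members as possible. From now on ``core'' means a member of this family.

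\begin{lemma}\label{lem.cores}
The boxes of different cores are at distance more than $\alpha^2$. A core $(B,L)$ contains every grain on which $f_L\le\alpha'$, and every seed that has a point with $f_L\le3\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq.ex}, two cores within distance $\alpha^2$ could be replaced by their union. It follows that a piece as in the statement belongs to no other core. Such a grain can be added to $B$. Such a seed can be added to $B$ if its labels are added to $L$, since this raises $\ex(L)$ by at most $3\lambda+4\eta^2\le\mu\eta$.
\end{proof}

For a node $x$, let $L(x)$ be the frame of the core with $f_L(x)\le\alpha^2/3$, or the empty set if there is no such core. A {\bf nucleus} is a union $N$ of pieces outside the cores, including at least one seed, that satisfies the following. Here $M$ is the set of labels of its seeds.
\begin{enumerate}
\item[(N1)] $\dim\hull N\le10|N|-6\eta$.
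\item[(N2)] $f_{L(x)\cup M}(x)\le\alpha'$ for all $x\in N$.
\item[(N3)] $|N|\le\alpha^{1.1}$.
\end{enumerate}
Each seed outside the cores is a nucleus by itself. Among families of disjoint nuclei that cover all these seeds, fix one that covers as many points as possible and, subject to this, has as few members as possible. From now on ``nucleus'' means a member of this family.

\begin{lemma}\label{lem.nuclei}
Let $N$ be a nucleus.
\begin{enumerate}
\item[(a)] $\dim\hull N\le\lambda/2$ and $\ex(M)=O(\alpha^{1.8})$.
\item[(b)] $\hull N$ is at distance more than $2\lambda$ from the box of every core, and more than $6\eta$ from the hull of every other nucleus.
\item[(c)] $N$ contains every grain $P$ with $\dis(\hull P,\hull N)\le2$ whose points satisfy the inequality in {\rm(N2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $N$ be any set satisfying the definition with (N3) relaxed to $|N|\le2\alpha^{1.1}$. By (N1), $\dim\hull N\le\lambda/2$. There are at most $2\alpha^{0.6}$ seeds in $N$, so \eqref{eq.ex} gives $\ex(M)\le2\alpha^{0.6}(4\eta^2+\lambda)$. This proves (a).

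We claim that such a set satisfies (N3). If not, then $\mu|N|>\alpha^{2.02}$. If every $L(x)$ with $x\in N$ is empty, then $(N,M)$ satisfies \eqref{eq.core}. Otherwise the nonempty $L(x)$ all come from one core $(B,L)$, and $(B\cup N,L\cup M)$ satisfies \eqref{eq.core} by \eqref{eq.ex}. Either case contradicts the choice of the cores.

The first part of (b) follows from (a) and Lemma \ref{lem.cores}, applied to a seed in $N$. The union of two nuclei with hulls within distance $6\eta$ satisfies (N1) and (N2), and hence (N3) by the claim. It could replace them, which proves the second part. By (b), a grain as in (c) lies in no core and no other nucleus. Adding it to $N$ would raise $\dim\hull N$ by at most $2|P|$, so the claim and maximality give (c).
\end{proof}

A nucleus is {\bf attached} to the core $(B,L)$ if $f_L\le\alpha^2/4+\lambda$ somewhere on $\hull N$. In that case $L(x)=L$ for every $x$ within distance $\lambda$ of $\hull N$.

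We now define a process that covers the growth of $W$. It maintains the following objects.
\begin{itemize}
\item For each core $(B,L)$, an $L$-subspace $\Lambda$, initially $0$, and a union $Z_B$ of $L$-cells of dimension less than $\lambda$, initially the union of the seeds in $B$.
\item For each nucleus $N$ attached to $(B,L)$, a union $Z_N$ of $(L\cup M)$-cells inside $\hull N$, initially the union of the seeds in $N$.
\item For each unattached nucleus, the fixed set $Z_N=\hull N$.
\end{itemize}
Let $Z$ be the union of all the sets $X(\Lambda)$, $Z_B$ and $Z_N$, and let $G$ be the union of the hulls of the grains. Then $W\subset Z\cup G$. The process stops when some $\Lambda$ has dimension at least $k$.

Suppose it has not stopped. By Lemma \ref{lem.poly}(d), $Z\cup G$ is a finite union of subtori of dimension less than $k$. By Lemma \ref{lem.basic}(c), it does not contain $\spn W$. Run the dynamics from $Z\cup W$ one node at a time, and let $v$ be the first node opened outside $Z\cup G$. It has at most one neighbor in $G$, so it has two neighbors $w,w'\in Z$. If it has three neighbors in $Z$, put $P=\emptyset$. Otherwise let $P$ be the grain whose hull is adjacent to $v$. No other grain hull is adjacent to $\hull P$. So in both cases $v\in\spn{Z'\cup P}$, where $Z'$ is the part of $Z$ within distance $2\eta$ of $v$.

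Each $X(\Lambda)$ is 2-closed and lies within distance $\alpha^2/4$ of its box. Hence $v$ has at most one neighbor in the union of these sets, and so it has a neighbor in some $Z_A$, where $A$ is a core or a nucleus. We say that the step {\bf belongs} to $A$. The set $A$ is not an unattached nucleus, because then $Z'\subset\hull A$, which would force $v\in\hull A=Z_A$. Let $\Lambda$ be the subspace of the core $A$, or of the core to which $A$ is attached, and put
$$Y=X(\Lambda)\cup Z_A.$$
The distance bounds in Lemmas \ref{lem.cores} and \ref{lem.nuclei} give $Z'\subset Y$, so
\begin{equation}\label{eq.step}
v\in\spn{Y\cup P}.
\end{equation}

When discussing $A$, cells and the function $f$ refer to the frame $L$ if $A$ is a core, and to $L\cup M$ if $A$ is a nucleus. In both cases $Y$ is a union of cells. Let $R$ be the cell of $v$. We update as follows.
\begin{enumerate}
\item If $A$ is a core, then $\dim R\le\lambda$. If $\dim R<\lambda$, add $R$ to $Z_A$. Otherwise replace $\Lambda$ by $\Lambda+[R]$.
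\item If $A$ is a nucleus and $v\in\hull A$, add $R$ to $Z_A$. Note that $R\subset\hull A$, since $\hull A$ is a cell.
\item If $A$ is a nucleus and $v\notin\hull A$, then one of $w,w'$, say $w$, lies in $X(\Lambda)$. Replace $\Lambda$ by $\Lambda+\R e_j$, where $j$ is the direction from $w$ to $v$. We call this a {\bf success} of $A$. By Lemma \ref{lem.poly}(c), it raises $\dim\Lambda$ by one.
\end{enumerate}
Every step adds a new cell or raises the dimension of a subspace, so the process eventually stops.

Put $s_1=\lfloor\alpha'-3\eta\rfloor$, and for $1\le s\le s_1$ let
$$A_s=\{x\in A:f(x)\le s+3\eta\}.$$
This set contains the seeds in $A$. The points of $P$ are within distance $2\eta$ of $v$. So Lemmas \ref{lem.cores} and \ref{lem.nuclei}(c) show that
\begin{equation}\label{eq.low}
P\subset A_s\quad\text{whenever }f(v)\le s+1.
\end{equation}
At a success $v$ has only two neighbors in $X(\Lambda)\cup\hull A$, so $P\not\subset A$. Therefore
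\begin{equation}\label{eq.success}
f(v)\ge s_1+2\quad\text{at every success.}
\end{equation}

\section{The Cost of Growth}

From now on $(B,L)$ is the core whose subspace stopped the process. Let $m$ be the final dimension of this subspace, so that $k\le m\le k+\lambda+2$. Let $\tau$ be the total number of successes of nuclei attached to $B$.

A point $x$ is worth about $\alpha-f(x)$, and we count this amount one level $s$ at a time. The basic inequality is that for $0\le f\le\alpha'$,
\begin{equation}\label{eq.layers}
\alpha-f\ge|\{1\le s\le s_1:f\le s+3\eta\}|.
\end{equation}
The next lemma says that the points outside $A_s$ impose no new conditions on $U_s$.

\begin{lemma}\label{lem.propagate}
Consider a step belonging to $A$, and let $1\le s\le s_1$. If $q\in J_s(\Lambda)$ vanishes on $A_s$, where $\Lambda$ is the subspace before the step, then $q$ vanishes on $[R]$.
\end{lemma}

\begin{proof}
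The subspace only grows. So by induction over the steps belonging to $A$, the form $q$ vanishes on $Z_A$, and hence on $Y$. If $f(v)\le s+1$, then $q$ vanishes at $v$ by \eqref{eq.step}, \eqref{eq.low} and Lemma \ref{lem.poly}(a).

If $f(v)\ge s+2$, take $R_w,R_{w'}\subset Y$ from Lemma \ref{lem.cell}(b). By Lemma \ref{lem.poly}(b), $q$ vanishes on $[R_w]$ and $[R_{w'}]$, and these spaces share $s$ coordinate vectors. By Lemma \ref{lem.rigid}(c), $q$ vanishes on their sum. The sum contains $[v]$ by Lemma \ref{lem.poly}(c).

In both cases $q$ vanishes on $R$ by Lemma \ref{lem.cell}(a), and so on $[R]$.
\end{proof}

\begin{lemma}\label{lem.corecost}
The core satisfies
$$\sum_{x\in B}(\alpha-f_L(x))\ge(m-\tau)\frac{\alpha^2}6-O(\alpha^{3.96}).$$
\end{lemma}

\begin{proof}
Fix $s\le s_1$. Let $J'(\Lambda)$ consist of the forms in $J_s(\Lambda)$ that vanish on $B_s$. Initially its codimension in $U_s$ is at most $3|B_s|$. By Lemma \ref{lem.rigid}(b), a success raises the codimension by at most $s$.

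Consider a step that replaces $\Lambda$ by $\Lambda+[R]$. If $\dim(\Lambda\cap[R])\ge s$, then $J'$ does not change, by Lemmas \ref{lem.propagate} and \ref{lem.rigid}(c). Otherwise, first add $s$ coordinate vectors of $[R]$ to $\Lambda$ and then argue in the same way. This raises the codimension by at most $s^2$. A step of this second kind raises $\dim\Lambda$ by at least $\lambda-s$, so there are $O(\alpha^{0.8})$ of them.

The final codimension is at least $sm-\binom s2$, by Lemma \ref{lem.rigid}(a). Hence
$$3|B_s|\ge s(m-\tau)-O(\alpha^{2.8}).$$
Sum over $s$, using \eqref{eq.layers} and $s_1=\alpha-O(\alpha^{0.96})$.
\end{proof}

Now let $N$ be a nucleus attached to $B$ that has $t\ge1$ successes. Let $\Lambda_N$ be the subspace just before the first of them. Let $b_s$ be the number of points of $N_s$ within distance 1 of $X(\Lambda_N)$.

\begin{lemma}\label{lem.rank}
For $1\le s\le s_1$ we have $3|N_s|-b_s\ge ts$.
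\end{lemma}

\begin{proof}
Let $J'(\Lambda)$ consist of the forms in $J_s(\Lambda)$ that vanish on $N_s$, and let $r(\Lambda)=\dim J_s(\Lambda)-\dim J'(\Lambda)$. This is the rank of a fixed linear map restricted to $J_s(\Lambda)$, so it cannot increase as $\Lambda$ grows. By Lemma \ref{lem.poly}(a), $r(\Lambda_N)\le3|N_s|-b_s$.

Consider a success of $N$. The subtorus $R_w$ lies in $X(\Lambda)$, and it has dimension at least $s$ by \eqref{eq.success}. Its free coordinates are free in $R$, so $\dim(\Lambda\cap[R])\ge s$. By Lemmas \ref{lem.propagate} and \ref{lem.rigid}(c), every form in $J'(\Lambda)$ vanishes on $\Lambda+[R]$. This space contains $[v]$ and $[w]$, and so it contains the new vector $e_j$. Thus $J'$ does not change, while $\dim J_s$ drops by $s$. So each success lowers $r$ by $s$.
\end{proof}

This bound matches the construction when $t=3$, but it is too weak when $t\le2$. We need a second inequality, which limits how fast the first success can be prepared. Join two points of $N$ if their distance is at most $4\eta$, and call the components {\bf clusters}. Put
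$$a=\sum_{\text{clusters }K}\lfloor|K|/2\rfloor.$$
This quantity bounds the number of pairs that can cooperate as in Move C. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem.first}
For $2\eta\le s\le s_1$ we have $2|N_s|\ge s$ and $|N_s|+b_s+a\ge s-\alpha^{0.6}$.
\end{lemma}

Let $\ell(N;L)$ be the number of labels of $N$ outside $L$.

\begin{lemma}\label{lem.nucleuscost}
A nucleus attached to $B$ with $t\ge1$ successes satisfies
$$\alpha|N|-\ell(N;L)\ge g(t)\alpha^2-\dim\Lambda_N-O(t\alpha^{1.96}).$$
\end{lemma}

\begin{proof}
The hull $\hull N$ is within distance 2 of $X(\Lambda_N)$, so $\dis(L,M)\le\dim\Lambda_N+\lambda$. By \eqref{eq.ex} and Lemma \ref{lem.nuclei}(a),
$$|M\setminus L|\le\dim\Lambda_N+O(\alpha^{1.8}).$$
Let $f_K$ be the minimum of $f$ on a cluster $K$. Then $K$ has at most $f_K+4\eta|K|$ labels outside $L\cup M$. Define
$$\nu_s=|N|-|\{K:f_K>s+3\eta\}|.$$
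Apply \eqref{eq.layers} with $f_K$ for one point of each cluster and with $0$ for the other points. This gives
$$\alpha|N|-\ell(N;L)\ge\sum_{s=1}^{s_1}\nu_s-\dim\Lambda_N-O(\alpha^{1.8}).$$
It remains to show that $\sum_s\nu_s\ge g(t)s_1^2-O(\alpha^{1.8})$. We have $\nu_s\ge|N_s|$. So for $t\ge3$ this follows from Lemma \ref{lem.rank}, and for $t=1$ it follows from Lemma \ref{lem.first}.

Let $t=2$. A cluster that misses $N_s$ contributes $|K|-1\ge\lfloor|K|/2\rfloor$ to $\nu_s$. A cluster that meets $N_s$ contributes $|K|\ge\lfloor|K|/2\rfloor+|K|/2$. With Lemma \ref{lem.rank}, this gives
$$\nu_s\ge a+\frac{|N_s|}2\ge a+\frac s3.$$
Adding Lemma \ref{lem.rank} to the second inequality of Lemma \ref{lem.first} gives
$$\nu_s\ge|N_s|\ge\frac{3s-a-\alpha^{0.6}}4\qquad(s\ge2\eta).$$
Use the first bound for $s\le s_1/5$ and the second for $s>s_1/5$. The terms involving $a$ cancel up to $O(a)=O(\alpha^{1.1})$, and we obtain
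$$\sum_s\nu_s\ge\Big(\frac1{150}+\frac9{25}\Big)s_1^2-O(\alpha^{1.6})=\frac{11}{30}s_1^2-O(\alpha^{1.6}).$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.lower}]
By sparsity and \eqref{eq.core},
$$\alpha|B|\le\ell(B)\le d+\mu|B|+\alpha'|B|.$$
Since $d\le\alpha^4$, this gives $|B|\le2\alpha^{3.04}$, and so $\ex(L)\le2\alpha^{3.96}$.

Now apply sparsity to the union of $B$ and all its attached nuclei that have a success. These sets are disjoint, so
$$d+\ex(L)\ge\sum_{x\in B}(\alpha-f_L(x))+\sum_N\big(\alpha|N|-\ell(N;L)\big).$$
Let $t_N$ be the number of successes of $N$. Since $\dim\Lambda_N\le\alpha^2/4$, Lemmas \ref{lem.corecost} and \ref{lem.nucleuscost} and the definition of $\varphi$ give
$$d\ge\alpha^2\Big(\frac{m-\tau}6+\sum_Nt_N\,\varphi\big(\dim\Lambda_N/\alpha^2\big)\Big)-O(\alpha^{3.96}).$$
For each integer $0\le u<m$, consider the step at which $\dim\Lambda$ first exceeds $u$. If it is a success of $N$, then $u\ge\dim\Lambda_N$, so $\varphi(u/\alpha^2)\le\varphi(\dim\Lambda_N/\alpha^2)$. For the other $m-\tau$ values of $u$ we use $\varphi\le1/6$. Hence the expression in parentheses is at least
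$$\sum_{u=0}^{m-1}\varphi(u/\alpha^2)\ge\alpha^2\Phi(k/\alpha^2)\ge\alpha^2\Phi(i/\alpha^2)-1,$$
which completes the proof.
\end{proof}

\section{Proofs of Theorems}

Theorem \ref{thm.exist} is Proposition \ref{prop.exist}. By \eqref{eq.integral}, Theorem \ref{thm.main} is the case $i=d$ of Theorem \ref{thm.fine}(a).

\begin{proof}[Proof of Theorem \ref{thm.fine}]
The function
$$c\mapsto c^4\Phi(x/c^2)=\int_0^xc^2\varphi(u/c^2)\,du$$
increases strictly and continuously from $0$ to $\infty$, so $c(x)$ is well defined. Fix $c>0$ and let $\alpha=cd^{1/4}$. Then
$$\frac{\alpha^4\Phi(i/\alpha^2)}d\to c^4\Phi(x/c^2),\qquad\alpha^{3.96}=o(d).$$
If $c<c(x)$, Proposition \ref{prop.upper}(a) gives $\gamma(3,i,d)\ge\alpha$ for large $d$. If $c>c(x)$, Proposition \ref{prop.lower} gives $\gamma(3,i,d)\le\alpha$ for large $d$. This proves (a).

For (b), let $i_0=\lceil(x_*+\epsilon)\sqrt d\rceil$. By (a), $\gamma(3,i_0,d)=(c_*+o(1))d^{1/4}$. So for large $d$, every $\alpha$ slightly below $\gamma(3,i_0,d)$ satisfies $\alpha^2/4+C\alpha\le i_0$. Proposition \ref{prop.upper}(b) gives $\gamma(3,d,d)\ge\gamma(3,i_0,d)$. Since $\gamma(3,i,d)$ is nonincreasing in $i$, it is constant for $i\ge i_0$.
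\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem.first}]
Write $X=X(\Lambda_N)$ and $D=\{j:e_j\in\Lambda_N\}$. By Lemma \ref{lem.poly}(c), changing a coordinate in $D$ does not change the distance from a node to $X$. For a subtorus $Q$, let $h(Q)$ be the number of its free coordinates that lie in $D$.

Split $N_s$ into singletons. For as long as possible, merge
\begin{enumerate}
\item[(i)] two sets whose hulls are within distance 1; or
\item[(ii)] three sets whose hulls are at distance 1 from a common node; or
\item[(iii)] two sets whose hulls are at distance 1 from a node that is at distance 1 from $X$; or
\item[(iv)] two sets whose hulls are at distance 2 and both have dimension at least $s$.
\end{enumerate}
By induction, each set $S$ produced satisfies $\dim\hull S\le2|S|-2$. Let $Y^*$ be the union of $X$ and the final hulls. A node outside $Y^*$ has at most one neighbor in $X$ and at most one in each hull. So rules (ii) and (iii) ensure that $Y^*$ is 3-closed.

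{\it Some final hull has $h\ge s$.} Suppose not. We show by induction that $Z_N\subset Y^*$ until the first success of $N$. This holds initially. At a step belonging to $N$, up to and including the first success, the hypothesis gives $Y\subset Y^*$. By Lemma \ref{lem.cell}(a), the induction continues if $v\in Y^*$.

If $f(v)\le s+1$, then $v\in Y^*$ by \eqref{eq.step} and \eqref{eq.low}. Otherwise $R_w$ and $R_{w'}$ have dimension at least $s$. By Lemma \ref{lem.basic}(c), each lies in $X$ or in a final hull. If both lie in $X$, then $v\in X$. If both lie in hulls, then these hulls coincide by (i) and (iv), and $v$ lies in that hull. If one lies in $X$ and the other in a hull, then their free coordinates belong to $D$. That hull has $h\ge s$, which we have excluded.

At the first success, however, $f(v)\ge s+2$, $R_w\subset X$ and $v\notin X$. This forces the excluded case, a contradiction. In particular $s\le2|N_s|$, which is the first inequality of the lemma.

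{\it Counting directions.} Put $\delta(Q)=0$ if all free coordinates of $Q$ lie in $D$ and $\dis(Q,X)\ge2$. Put $\delta(Q)=1$ otherwise. Let $\Sigma$ be the sum of $h+\delta$ over the current hulls. Initially $\Sigma=b_s$, and at the end $\Sigma\ge s$.

Suppose a merge creates $r$ free coordinates that were free in none of the merged hulls. If $\delta=1$ for the new hull but $\delta=0$ for all the old ones, then one of these $r$ coordinates is outside $D$. So in all cases $\Sigma$ rises by at most $r$. This is at most 1 for (i), 3 for (ii), and 2 for (iv).

For (iii), let $j_1$ and $j_2$ be the directions from the common node to the hulls $Q_1$ and $Q_2$. The new free coordinates are among these. If $j_l\in D$, then $Q_l$ contains a node at distance 1 from $X$, so $\delta(Q_l)=1$. The new hull therefore has
$$h\le h(Q_1)+\delta(Q_1)+h(Q_2)+\delta(Q_2),$$
and $\Sigma$ rises by at most 1.

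So each merge raises $\Sigma$ by at most the decrease in the number of sets, plus one if it has type (ii) or (iv). If $a'$ is the number of merges of these two types, then
$$s\le b_s+|N_s|+a'.$$

{\it Bounding $a'$.} Call a set large if it has more than $\eta$ points. At most $|N|/\eta$ large sets are formed from sets that are not large. Hence at most $|N|/\eta\le\alpha^{0.6}$ merges involve two or more large sets. Since $s\ge2\eta$, these include all merges of type (iv).

Give each set a representative point. At each merge, keep the representative of a largest set and discard the others. A merge of type (ii) with at most one large set discards two points within distance $2\eta$ of the common node, and these lie in the same cluster. No point is discarded twice, so there are at most $a$ such merges. Thus $a'\le a+\alpha^{0.6}$, which gives the second inequality.
\end{proof}

\begin{thebibliography}{99}

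\bibitem{al} M. Aizenman and J. L. Lebowitz, {\it Metastability effects in bootstrap percolation}, J. Phys. A 21 (1988), 3801--3813.

\bibitem{bb} J. Balogh and B. Bollob\'as, {\it Bootstrap percolation on the hypercube}, Probab. Theory Related Fields 134 (2006), 624--648.

\bibitem{bbdm} J. Balogh, B. Bollob\'as, H. Duminil-Copin and R. Morris, {\it The sharp threshold for bootstrap percolation in all dimensions}, Trans. Amer. Math. Soc. 364 (2012), 2667--2701.

\bibitem{bbm3} J. Balogh, B. Bollob\'as and R. Morris, {\it Bootstrap percolation in three dimensions}, Ann. Probab. 37 (2009), 1329--1380.

\bibitem{bbm} J. Balogh, B. Bollob\'as and R. Morris, {\it Bootstrap percolation in high dimensions}, Combin. Probab. Comput. 19 (2010), 643--692.

\bibitem{bmt} M. R. Bidgoli, A. Mohammadian and B. Tayfeh-Rezaie, {\it Percolating sets in bootstrap percolation on the Hamming graphs}, arXiv:1905.01942.

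\bibitem{cc} R. Cerf and E. N. M. Cirillo, {\it Finite size scaling in three-dimensional bootstrap percolation}, Ann. Probab. 27 (1999), 1837--1850.

\bibitem{clr} J. Chalupa, P. L. Leath and G. R. Reich, {\it Bootstrap percolation on a Bethe lattice}, J. Phys. C 12 (1979), L31--L35.

\bibitem{ghps} J. Gravner, C. Hoffman, J. Pfeiffer and D. Sivakoff, {\it Bootstrap percolation on the Hamming torus}, Ann. Appl. Probab. 25 (2015), 287--323.

\bibitem{gss} J. Gravner, D. Sivakoff and E. Slivken, {\it Neighborhood growth dynamics on the Hamming plane}, arXiv:1609.07202.

\bibitem{hhq} L. Hambardzumyan, H. Hatami and Y. Qian, {\it Lower bounds for graph bootstrap percolation via properties of polynomials}, arXiv:1708.04640.

\bibitem{holroyd} A. E. Holroyd, {\it Sharp metastability threshold for two-dimensional bootstrap percolation}, Probab. Theory Related Fields 125 (2003), 195--224.

\bibitem{kalai} G. Kalai, {\it Weakly saturated graphs are rigid}, Ann. Discrete Math. 20 (1984), 189--190.

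\bibitem{kms} M. Kang, M. Missethan and D. Schmid, {\it Bootstrap percolation on the high-dimensional Hamming graph}, arXiv:2406.13341.

\bibitem{kmnppz} B. Kolesnik, T. Makai, R. Nenadov, X. P\'erez-Gim\'enez, P. Pra{\l}at and M. Zhukovskii, {\it The critical activation density in graph bootstrap percolation}, arXiv:2605.15066.

\bibitem{lp} E. Lubetzky and Y. Peled, {\it The threshold for stacked triangulations}, Int. Math. Res. Not. (2023).

\bibitem{ss} S. Shelah and J. Spencer, {\it Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. 1 (1988), 97--115.

\bibitem{slivken} E. Slivken, {\it Bootstrap percolation on the Hamming torus with threshold 2}, arXiv:1407.2317.

\end{thebibliography}

\end{document}
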